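\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\heading}[1]{\bigskip\begin{flushleft}\textbf{\large #1}\end{flushleft}\medskip}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\begin{titlepage}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{2cm}

\begin{center}
\textbf{\large Charge Orthogonality to All Orders\\ in Multiple--$U(1)$ Gauge Theories}
\end{center}

\vspace{2cm}

\begin{abstract}
We determine when the gauge fields of a multiple--$U(1)$ theory can be kept
unmixed beyond one loop. With massive Dirac fermions, an unmixed basis exists
through $L$ loops for all values of the couplings if and only if the charges obey
the first $L$ of a sequence of \textit{higher charge orthogonality conditions}.
With massless Dirac fermions, these conditions are sufficient at every order and
necessary through five loops. No finite spectrum obeys all of them. For up to
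four $U(1)$'s, we also show that a prescribed basis of the massive theory is
unmixed to all orders, for all diagonal couplings, only if a discrete symmetry
protects it.
\end{abstract}

\end{titlepage}

\heading{1. Introduction}

In Ref.~\cite{LT}, Loinaz and Takeuchi show that kinetic mixing \cite{HOLDOM}
among several $U(1)$ gauge fields can be removed from one--loop running by a
constant change of basis, whatever the charges and couplings. In their basis the
charges obey the charge orthogonality condition (COC). Related one--loop analyses
are given in Refs.~\cite{ACQ,BR,OPS}.

Higher orders can spoil this construction. Del~Aguila, Masip and
P\'erez--Victoria \cite{AMP} found a two--loop mixing term in an $SO(10)$ model
with orthogonal charges. A separate charge conjugation for each $U(1)$ forbids
mixing at every order (see, e.g., Ref.~\cite{GKOP}), and the authors of
Ref.~\cite{AMP} suggested, on the basis of examples, that some such exact symmetry
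is necessary. The running of the kinetic matrix in a general theory has since been
computed at two \cite{TWO}, three \cite{THREE} and four \cite{FOUR} loops. To our
knowledge, however, no criterion has been given for the existence of an unmixed
basis beyond one loop.

In this letter, we obtain such a criterion at every loop order for theories of
massive Dirac fermions, threshold effects included. Each order adds one condition
on the charges, and for a degenerate or massless spectrum the first condition is
automatic, which is the result of Ref.~\cite{LT}. We show that some condition
always fails, bound the order at which this happens, and construct integer charges
which postpone it to any desired order. For up to four $U(1)$'s, we then prove a
version of the suggestion of Ref.~\cite{AMP}.

The complete multi--loop coefficients are not needed. At the first order where a
condition fails, the mixing comes entirely from graphs with a single fermion loop,
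and the Coulomb singularity at threshold prevents the sum of these graphs from
vanishing. For massless fermions we use the known QED beta function instead, which
limits the proof of necessity to five loops.

\heading{2. $U(1)$ Gauge Boson Mixing Beyond One Loop}

Take $N\ge2$ abelian gauge fields and finitely many Dirac fermions:
\[
\mathcal{L}=-\frac14\sum_{i,j}K_{ij}F^i_{\mu\nu}F^{j\,\mu\nu}
+\sum_a\bar\psi_a\left[\gamma^\mu(i\partial_\mu-Y_a\cdot A_\mu)-m_a\right]\psi_a .
\]
The charge vectors $Y_a$ are nonzero and span $\mathbb{R}^N$. We define
\[
G=(16\pi^2K)^{-1},\qquad M=\sum_aY_aY_a^T .
\]
A change of basis sends $K\to R^TKR$ and $Y_a\to R^TY_a$. In this section we use
it to set $M=1$. A further rotation makes $G$ diagonal, which gives the basis of
Ref.~\cite{LT} up to normalization.

We treat two cases. In the \textit{massless} theory all $m_a$ vanish, and the
$\overline{\rm MS}$ coupling runs according to
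\begin{equation}
\frac{dG^{-1}}{d\ln\mu^2}=-B(G),\qquad B=B_1+B_2+\cdots ,
\label{RG}
\end{equation}
where $B_l$ is the $l$--loop term. A basis is \textit{unmixed through $L$ loops} if
the solution of Eq.~(\ref{RG}), truncated at that order, is diagonal on an interval
of scales around the initial one.

In the \textit{massive} theory the $m_a>0$ are pole masses and $G$ is the on--shell
coupling. The role of the running kinetic matrix is played by the coefficient of
the inverse transverse propagator,
\begin{equation}
G^{-1}+\sum_{l\ge1}\epsilon^l\,\Pi_l(p^2;G),\qquad \Pi_l(0;G)=0,
\label{PROP}
\end{equation}
where $\epsilon$ counts loops. A momentum--independent basis is unmixed through $L$
loops if this matrix is diagonal up to $O(\epsilon^{L+1})$ for all $p^2\le0$. We
allow the basis itself to receive corrections, $R=R_0+\epsilon R_1+\cdots$, with
$R_0$ invertible.

The fermions of a given mass $m_r$ will be called the \textit{level} $r$. The
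massless theory has one level. For which charges does every $G$ admit a basis that
is unmixed through $L$ loops?

To find out, we first isolate the charge factors. With the gauge--fixing term
proportional to $K$, each internal gauge line carries a factor $G$. A fermion loop
with $j$ legs, summed over a level, carries the tensor
\[
S^{(j)}_r=\sum_{a\in r}Y_a^{\otimes j},
\]
and odd $j$ drops out by Furry's theorem. An $l$--loop self--energy graph has $l-1$
internal gauge lines, so the ranks of its tensors add up to $2l$. Counterterms come
from subgraphs and have the same structure. All graphs with one fermion loop share
the factor
\[
T_{l,r}(G)=\sum_{a\in r}Y_aY_a^T\,(Y_a^TGY_a)^{l-1}.
\]
Therefore
\begin{equation}
B_l=c_l\,T_l(G)+\cdots,\qquad
\Pi_l=\sum_rf_l(p^2/m_r^2)\,T_{l,r}(G)+\cdots,
\label{SPLIT}
\end{equation}
where the omitted terms contain only tensors of rank at most $2l-2$.

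The coefficients $c_l$ and $f_l$ do not depend on the charges, so they are those of
the one--fermion--loop graphs of ordinary QED. We need two published results about
them. The first is the part of the five--loop QED beta function linear in the
number of flavors (Eq.~(4.7) of Ref.~\cite{BCKR}):
\begin{equation}
c_1,\dots,c_5=\frac43,\quad 4,\quad -2,\quad -46,\quad \frac{4157}{6}+128\zeta(3).
\label{CL}
\end{equation}
The second is the leading threshold singularity of the vacuum polarization, which
is given at every order by the Coulomb Green's function at the origin. Expanding
Eqs.~(7) and (23) of Ref.~\cite{MVV} in the coupling, with
$v=\sqrt{1-p^2/4m^2}\to0$, gives
\begin{equation}
f_2\simeq\frac{(4\pi)^2}{2}\ln\frac1v,\qquad
f_l\simeq\frac{(4\pi)^l}{2}\,\frac{\zeta(l-1)}{(2v)^{l-2}}\quad(l\ge3).
\label{COULOMB}
\end{equation}
Thus $f_l$ diverges at threshold for every $l\ge2$, while $f_1$ stays finite and
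has a square--root branch point. Any cut separating the two external vertices
crosses the fermion loop at least twice, so each $f_l$ is analytic off the ray
$p^2\ge4m^2$. It follows that, for fixed $l$, the functions $f_l(p^2/m_r^2)$ of
different levels are linearly independent: in a linear relation, nothing could
cancel the singularity of the lightest level present.

Next we introduce the conditions on the charges. Each vector $x$ labels a $U(1)$
under which fermion $a$ has charge $Y_a\cdot x$. We say that the \textit{$k$--th
charge orthogonality condition}, COC$_k$, holds if, for all $x,x'$ and every level
$r$,
\begin{equation}
\sum_a(Y_a\cdot x)(Y_a\cdot x')=0
\quad\Longrightarrow\quad
\sum_{a\in r}(Y_a\cdot x)^{2k-1}(Y_a\cdot x')=0 .
\label{COCK}
\end{equation}
This definition does not refer to a basis. When $M=1$ it has three equivalent
forms, each required for every level:
\begin{enumerate}
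\item[(a)] $\sum_{a\in r}(Y_a\cdot x)^{2k}$ is a constant times $|x|^{2k}$;
\item[(b)] $[G,T_{k,r}(G)]=0$ for every symmetric matrix $G$;
\item[(c)] $[G,T_{k,r}(G)]=0$ for every $G=xx^T$ with $|x|=1$.
\end{enumerate}
To see this, let $u(x)=\sum_{a\in r}Y_a(Y_a\cdot x)^{2k-1}$. Eq.~(\ref{COCK}) says
that $u(x)$ is parallel to $x$. Since $2k\,u$ is the gradient of the sum in (a),
that sum is then constant on the unit sphere, which gives (a).

Form (a) says that $S_r^{(2k)}$ is a multiple of the symmetrized product of
Kronecker deltas. Contracting such tensors with copies of $G$, leaving two indices
free, produces a linear combination of powers of $G$ whose coefficients are built
from the traces $\tr G^j$. We call such a matrix \textit{isotropic}. Isotropic
matrices commute with $G$ and with one another, so (a) implies (b), and hence (c).
Finally, the commutator in (c) equals $xu^T-ux^T$, so (c) implies
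Eq.~(\ref{COCK}).

If COC$_1,\dots,$ COC$_L$ hold, then every $B_l$ or $\Pi_l$ with $l\le L$ is
isotropic, and so is diagonal whenever $G$ is. The matrix (\ref{PROP}) is then
diagonal through $L$ loops. Likewise, the truncated flow (\ref{RG}) is tangent to
the diagonal matrices and never leaves them. The conditions are therefore
sufficient.

For the converse, let COC$_L$ be the first condition that fails. Then all terms
below $L$ loops are isotropic, and so are the omitted terms of Eq.~(\ref{SPLIT}) at
$L$ loops.

Consider first the massive theory, and suppose that $R$ defines an unmixed basis
at the coupling $G$. Setting $p^2=0$ shows that $R$ diagonalizes the two terms of
Eq.~(\ref{PROP}) separately. Hence $R^{-1}X(p^2)R$ is diagonal up to
$O(\epsilon^L)$, where $X=G\sum_l\epsilon^{l-1}\Pi_l$, and so
\begin{equation}
[X(p^2),X(q^2)]=O(\epsilon^L).
\label{XX}
\end{equation}
If $L\ge2$, then $\Pi_1$ is the unit matrix times a function $F(p^2)$, which is a
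positive combination of the $f_1(p^2/m_r^2)$. The coefficient of $\epsilon^{L-1}$
in Eq.~(\ref{XX}) reads
\[
\sum_r\left\{F(p^2)f_L(q^2/m_r^2)-F(q^2)f_L(p^2/m_r^2)\right\}G\,[G,T_{L,r}(G)]=0 .
\]
Suppose some commutator in this sum is nonzero, and let $r$ be the lightest such
level. Fix $p^2<0$ with $F(p^2)\ne0$, and continue $q^2$ through the upper half
plane to $4m_r^2$. By Eq.~(\ref{COULOMB}), one term diverges while all the others
stay bounded. This is a contradiction, so
\begin{equation}
[G,T_{L,r}(G)]=0\qquad\mbox{for every $r$}.
\label{EXC}
\end{equation}
If $L=1$, Eq.~(\ref{XX}) and the independence of the $f_1(p^2/m_r^2)$ give
$[GT_{1,r},GT_{1,s}]=0$. Summing over $s$ with $\sum_sT_{1,s}=1$ again yields
Eq.~(\ref{EXC}). Since COC$_L$ fails, form (b) shows that Eq.~(\ref{EXC}) is a
nontrivial polynomial constraint on $G$.

In the massless theory COC$_1$ is automatic, so $L\ge2$. Let a dot denote
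$d/d\ln\mu^2$. In an unmixed basis $G$, $B$ and $\dot B$ are all diagonal, so
$[GB,G\dot B]=0$ in any basis. Write
\[
B=\hat B+c_LT_L(G)+O(G^L),
\]
with $\hat B=\frac43+O(G)$ isotropic. Using $\dot G=GBG$, we find
\[
\dot B=\hat C+\frac43c_L\,T_L'(G)+O(G^{L+1}),\qquad
T_L'(G)\equiv\frac{d}{ds}T_L(G+sG^2)\Big|_{s=0},
\]
where $\hat C$ is isotropic and $O(G^2)$. Consequently
\begin{equation}
[GB,G\dot B]=\frac{16}{9}\,c_L\,G\,[G,T_L'(G)]+O(G^{L+3}),
\label{OBS}
\end{equation}
and the term shown has degree $L+2$. If $[G,T_L'(G)]$ vanished for all positive $G$,
it would vanish for all symmetric $G$, being a polynomial. But for $G=xx^T$ with
$|x|=1$ we have $G^2=G$ and $T_L'=(L-1)T_L$, so form (c) of COC$_L$ would hold.
Hence, if $c_L\ne0$, the left side of Eq.~(\ref{OBS}) is a nonzero polynomial for
every truncation at $L$ or more loops.

We have established the following.

\begin{quote}
\textbf{(I)} \textit{If} COC$_1,\dots,$ COC$_L$ \textit{hold, every coupling matrix
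$G$ admits a basis which is unmixed through $L$ loops. If} COC$_L$ \textit{is the
first condition to fail, no such basis exists for any $G$ outside the zero set of a
nonzero polynomial. Both assertions hold for all $L$ in the massive theory. In the
massless theory the first holds for all $L$, and the second holds whenever
$c_L\neq0$, in particular for $L\le5$.}
\end{quote}

Several consequences follow. For vectors of equal length, form (a) is the defining
property of a spherical design \cite{DGS}, and in general it expresses $|x|^{2k}$
as a sum of even powers of linear forms \cite{REZNICK}. The counting and convexity
arguments in the first two items are standard in that literature.

\begin{enumerate}

\item \textit{Some condition always fails.} Suppose the charge vectors of a level
lie on $n$ lines through the origin, and let $h$ be a homogeneous polynomial of
degree $k$. Under COC$_k$, the sum $\sum_{a\in r}h(Y_a)^2$ is a positive multiple
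of the average of $h^2$ over the unit sphere. No nonzero $h$ can then vanish on all
$n$ lines, so
\begin{equation}
n\ge\binom{N+k-1}{k}\ge k+1 .
\label{BOUND}
\end{equation}
Every massive theory therefore mixes, at generic couplings, at or before $n$ loops.

\item \textit{Integer charges can postpone the failure to any order.} Fix $L\ge1$.
The vector of Gaussian moments $(1,3,\dots,(2L+1)!!)$ is interior to the convex
hull of the points $(s^2,s^4,\dots,s^{2L+2})$ with $s$ rational. Otherwise a
supporting or separating hyperplane would give a nonzero, nonnegative polynomial
whose Gaussian average is not positive.

Raise the last moment by a small rational $\delta>0$. The new vector is a convex
combination of finitely many affinely independent rational points, so its weights
are rational. Share each weight equally between $\pm s$, and let the $N$ components
of $Y$ be independent with this distribution. The average of $(Y\cdot x)^{2k}$ is
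then $(2k-1)!!\,|x|^{2k}$ for $k\le L$, and acquires the extra term
$\delta\sum_ix_i^{2L+2}$ for $k=L+1$. Clearing denominators and discarding neutral
states gives a level with integer charges and multiplicities whose first failing
condition is exactly COC$_{L+1}$.

\item \textit{The bound} (\ref{BOUND}) \textit{is attained.} The configurations in
Table~1 are known spherical designs of strength $2L+1$ \cite{DGS}, so they obey
COC$_1,\dots,$ COC$_L$. Each has $n=\binom{N+L-1}{L}$ and must therefore violate
COC$_{L+1}$. The simplest consists of three fermions with charges $(1,0)$, $(0,1)$
and $(1,1)$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Charge vectors & $N$ & $n$ & $L$\\
\hline\hline
Roots of $SU(3)$ & 2 & 3 & 2\\ \hline
Weights of the $\mathbf{56}$ of $E_7$ & 7 & 28 & 2\\ \hline
Roots of $E_8$ & 8 & 120 & 3\\ \hline
Shortest vectors of the Leech lattice & 24 & 98280 & 5\\ \hline
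\end{tabular}
\caption{Degenerate massive spectra, with one Dirac fermion for each pair $\pm Y$.
They are unmixed through $L$ loops at all couplings, and mix at $L+1$ loops at
generic couplings.}
\end{center}
\end{table}

\item \textit{Chiral fermions.} For massless Weyl fermions, tensors of odd rank can
occur, but only in pairs. Tadpoles vanish, and anomaly cancellation sets
$S^{(3)}=0$, so such a pair has total rank at least ten. Through four loops
Eq.~(\ref{SPLIT}) thus holds with even tensors only, and specializing to a
vectorlike spectrum shows that the $c_l$ are halved. Result (I) therefore holds for
anomaly--free chiral theories when $L\le4$.

\item \textit{Non--abelian factors.} Let massless Weyl fermions also couple to
simple groups with couplings $a_A=g_A^2/16\pi^2$, running as
$\dot a_A=b_Aa_A^2+\cdots$ with $b_A\ne0$. Through two loops \cite{TWO},
\begin{equation}
B=\frac23M+2T_2(G)+2\sum_Aa_AM_A,\qquad M_A=\sum_aC_A(a)\,Y_aY_a^T,
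\label{NONAB}
\end{equation}
where $C_A$ is the quadratic Casimir and $a$ runs over all Weyl components. The
leading term of $[GB,G\dot B]$ becomes
\[
\frac43\,G\,\Big[G,\;\frac23T_2(G^2)+\sum_Ab_Aa_A^2M_A\Big].
\]
This vanishes for all couplings only if COC$_2$ holds and every $M_A$ is
proportional to $M$. Conversely, these conditions make $B$ isotropic. They are thus
necessary and sufficient for a two--loop unmixed basis to exist at all gauge
couplings.

\end{enumerate}

\heading{3. Unmixed Bases and Discrete Symmetries}

Result (I) leaves room for special couplings at which there is no mixing. The case
of most interest is a prescribed basis in which the $\Pi_l$, or the $B_l$, are
diagonal for all diagonal $G$. We now ask whether this can persist to all orders
without a symmetry. We return to Dirac fermions, take $N\le4$, and no longer set
$M=1$.

Let $H$ be the group of all sign changes of the gauge fields if $N\le3$, and of
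even numbers of sign changes if $N=4$. For any $i\ne j$, some element of $H$
reverses $A^i$ but not $A^j$, so an $H$--invariant matrix is diagonal. A monomial
of even degree in $Y^1,\dots,Y^N$ has zero, two or four odd exponents, and it fails
to be $H$--invariant only when it has two. Hence $S_r^{(2l)}$ is $H$--invariant
exactly when
\begin{equation}
\sum_{a\in r}Y_a^iY_a^j\;h\big((Y_a^1)^2,\dots,(Y_a^N)^2\big)=0\qquad(i\ne j)
\label{FIXED}
\end{equation}
for all monomials $h$ of degree $l-1$.

Assume that the tensors of rank below $2l$ are $H$--invariant. For diagonal $G$, the
omitted terms in Eq.~(\ref{SPLIT}) are then $H$--invariant and so diagonal. This
leaves
\[
(\Pi_l)_{ij}=\sum_rf_l(p^2/m_r^2)\sum_{a\in r}Y_a^iY_a^j
\Big(\sum_kG_{kk}(Y_a^k)^2\Big)^{l-1}\qquad(i\neq j).
\]
The functions of $p^2$ are linearly independent, as are the monomials in the
$G_{kk}$, so this vanishes identically if and only if Eq.~(\ref{FIXED}) holds. By
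induction, $\Pi_1,\dots,\Pi_L$ are diagonal for all diagonal $G$ if and only if
Eq.~(\ref{FIXED}) holds for every polynomial $h$ of degree below $L$. By
Eq.~(\ref{CL}), the same is true of $B_1,\dots,B_L$ for $L\le5$.

Call $((Y_a^1)^2,\dots,(Y_a^N)^2)$ the \textit{pattern} of fermion $a$, and suppose
that no level contains more than $\nu$ distinct patterns. A product of at most
$\nu-1$ affine functions can be chosen to equal one on a given pattern and zero on
the other patterns of its level. If there is no mixing through $\nu$ loops, we may
use this product as $h$, and we find that $\sum Y_a^iY_a^j=0$ within each pattern.
Since any $h$ is constant on a pattern, Eq.~(\ref{FIXED}) then holds in every
degree.

All moments of the list of vectors $\pm Y_a$, $a\in r$, are now $H$--invariant. A
finite list of vectors is determined by its moments, so the list itself is
$H$--invariant. Each sign change in $H$ can therefore be compensated by permuting
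and charge conjugating fermions of equal mass. Conversely, such a symmetry makes
every $\Pi_l$ diagonal. We conclude:

\begin{quote}
\textbf{(II)} \textit{Let $N\le4$, and fix a basis of the massive theory in which
each level has at most $\nu$ patterns. The following are equivalent: the propagator
is diagonal through $\nu$ loops for all diagonal $G$; it is diagonal to all orders
for all diagonal $G$; every sign change in $H$ extends to an exact symmetry when
$G$ is diagonal. For $\nu\le5$, the same holds for the beta function of the
massless theory.}
\end{quote}

For $N=2$ the symmetry is a separate charge conjugation for each $U(1)$. The
suggestion of Ref.~\cite{AMP} was phrased in terms of the off--diagonal
counterterm. For Dirac fermions, (II) proves its analogue for the full propagator
without any restriction on the number of charges, and proves it for the beta
function when $\nu\le5$.

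The number $\nu$ of loops cannot be lowered. For $s=1,\dots,\nu$, take
$s\binom{2\nu}{\nu-s}$ degenerate fermions of charge $(1,(-1)^ss)$. The sums in
Eq.~(\ref{FIXED}) become
\[
\sum_{s=1}^\nu(-1)^s\binom{2\nu}{\nu-s}s^{2k},\qquad 1\le k\le l .
\]
Up to a factor $\pm\frac12$, this is the $2\nu$--th finite difference of $s^{2k}$.
It vanishes for $k<\nu$ but not for $k=\nu$, so mixing first appears at exactly
$\nu$ loops.

For $N\ge5$, Eq.~(\ref{FIXED}) is no longer sufficient. Take four massless fermions
whose first four charges are $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$ and
$(1,-1,-1,1)$, and whose fifth charge is zero. Add four more with the fourth and
fifth charges exchanged. Eq.~(\ref{FIXED}) holds in every degree. However, two
fermion loops joined by three gauge lines give
$(B_4)_{45}\propto G_{11}G_{22}G_{33}$, as in the four--loop mechanism of
Ref.~\cite{GKOP}. The coefficient is a nonzero multiple of
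$\frac{11}{144}-\frac16\zeta(3)$ \cite{BCKR}. No other four--loop graph
contributes, because $M$ is diagonal and no fermion carries both the fourth and
fifth charges.

\heading{4. Higher Charge Orthogonality in GUT's}

Suppose that the $U(1)$'s lie in a simple group and that the massless fermions fill
complete, anomaly--free multiplets. As noted in Ref.~\cite{LT}, $M$ is then
proportional to the Killing form. The higher conditions distinguish between groups.

For $X$ in the Lie algebra, $\tr X^{2k}$ is an invariant polynomial, and is
therefore a polynomial in the basic invariants. The lowest degrees of these
invariants are \cite{HUMPHREYS}
\[
SU(3):\ 2,3;\qquad G_2,F_4,E_7:\ 2,6;\qquad E_6:\ 2,5,6;\qquad E_8:\ 2,8 .
\]
For all of these groups the only quartic invariant is the square of the quadratic
one, which gives the known identity \cite{OKUBO}
\begin{equation}
\tr X^4=\kappa\,(\tr X^2)^2 .
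\label{QUARTIC}
\end{equation}
Restricting $X$ to the unbroken $U(1)$ generators gives form (a) of COC$_2$. For
$E_8$ the same reasoning gives COC$_3$.

Unbroken non--abelian factors do not change the two--loop conclusion. Let $Q$ be a
$U(1)$ generator and $t$ a generator of such a factor. Then $[Q,t]=0$, and
$\tr Qt=0$ because $t$ is a sum of commutators of generators which commute with
$Q$. The terms quadratic in $Q$ in Eq.~(\ref{QUARTIC}), with $X=Q+t$, give
\[
\tr Q^2t^2=\frac{\kappa}{3}\,\tr Q^2\;\tr t^2 .
\]
Summing over the generators $t$ shows that $M_A\propto M$. With complete multiplets
of any exceptional group, the gauge interactions thus admit an unmixed basis
through two loops, whether or not the couplings unify. For $E_8$, the purely
abelian theory is unmixed through three loops. This cannot be improved in general,
as the adjoint representation in Table~1 shows.

The group $SO(10)$ behaves differently. COC$_2$ requires $\tr Q^4/(\tr Q^2)^2$ to
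be the same for all $U(1)$ generators $Q$. In the $\mathbf{16}$, this ratio is
$1/8$ for $T_{3R}$ and $7/48$ for $B-L$. At generic couplings, the two--loop mixing
found in Ref.~\cite{AMP} therefore cannot be removed by any constant change of
basis. Adding a $\mathbf{10}$ and a singlet to complete a $\mathbf{27}$ of $E_6$
makes both ratios equal to $1/12$.

\heading{5. Application to Topcolor--Assisted Technicolor}

The COC was applied in Ref.~\cite{LT} to the model of Lane and Eichten \cite{LE},
whose gauge group is
$G_{TC}\times SU(3)_1\times SU(3)_2\times SU(2)\times U(1)_1\times U(1)_2$. We
consider its two--loop running above the symmetry--breaking scales, keeping only
the gauge interactions of the fermions.

Apart from $SU(2)$, the third generation couples only to $SU(3)_1\times U(1)_1$,
and the first two generations only to $SU(3)_2\times U(1)_2$. The technifermions
are color singlets in a common representation of $G_{TC}$. Their charges, shown in
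Table~2, depend on three two--component vectors $x$, $y$ and $z$. Anomaly
cancellation requires $x+y+z=0$, together with one of the alternatives \cite{LT,LE}
\[
\mbox{(A)}\quad z=y+\left(\tfrac12,-\tfrac12\right),\qquad\qquad
\mbox{(B)}\quad x=0 .
\]

\renewcommand{\arraystretch}{1.2}
\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $T_L$ (doublet) & $U_R$ & $D_R$\\
\hline\hline
$l$ & $(x_1,x_2)$ & $(x_1,x_2+\frac12)$ & $(x_1,x_2-\frac12)$\\ \hline
$t$ & $(y_1,y_2)$ & $(y_1+\frac12,y_2)$ & $(y_1+\frac12,y_2-1)$\\ \hline
$b$ & $(z_1,z_2)$ & $(z_1-\frac12,z_2+1)$ & $(z_1-\frac12,z_2)$\\ \hline
\end{tabular}
\caption{The technifermion charges $(Y_1,Y_2)$ of Ref.~\cite{LE}.}
\end{center}
\end{table}

The matrices $M_A$ of the two color groups are nonzero multiples of
$\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$. Neither is proportional to $M$,
which has rank two. By item 5 of Section~2, the model has no two--loop unmixed
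basis at generic couplings, whatever the technifermion charges.

One can still ask for a basis in which Eq.~(\ref{NONAB}) is diagonal for all
diagonal $G$ and all $a_A$. Such a basis must diagonalize both color matrices, so
up to rescaling and relabeling it is the basis of Table~2. Charge orthogonality in
this basis is thus a physical restriction on the model. The $SU(2)$ matrix is
diagonal if and only if
\[
\sigma\equiv x_1x_2+y_1y_2+z_1z_2=0 .
\]
The remaining terms are diagonal if and only if
\begin{equation}
\sum Y_1Y_2=\sum Y_1^3Y_2=\sum Y_1Y_2^3=0,
\label{TC}
\end{equation}
where the sums run over the twelve states of Table~2.

In class (A), these states form three quartets labeled by $w=x,y,z$. Each quartet
contains the charge $w$ twice and the charges $w\pm(0,\frac12)$ once each. Hence
\[
\sum Y_1Y_2=4\sigma,\quad
\sum Y_1^3Y_2=4\sum_ww_1^3w_2,\quad
\sum Y_1Y_2^3=4\sum_ww_1w_2^3+\frac32\sigma .
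\]
Any three numbers with zero sum obey $\sum\xi^4=\frac12(\sum\xi^2)^2$. Putting
$\xi=w_1+sw_2$ and taking the term linear in $s$ gives
$\sum_ww_1^3w_2=\frac12\sigma\sum_ww_1^2$, and similarly with
$1\leftrightarrow2$. All of the conditions therefore reduce to $\sigma=0$. In this
class $\sigma=\frac32x_1x_2-\frac18$, so they hold precisely when
\[
x_1x_2=\frac1{12}.
\]

In class (B), we have $\sigma=2y_1y_2$ and $\sum Y_1Y_2=4\sigma+2(y_2-y_1)-1$.
These vanish together only for
\[
y=\left(0,\tfrac12\right)\qquad\mbox{or}\qquad y=\left(-\tfrac12,0\right).
\]
In the first case, the only states carrying both charges are the four states
$(\pm\frac12,\pm\frac12)$. In the second, no state carries both. Eq.~(\ref{TC}) is
satisfied in either case.

Ref.~\cite{LT} obtained a one--parameter family of orthogonal charge assignments in
each class. At two loops the family in class (A) survives intact, while the family
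in class (B) shrinks to two points. The two assignments chosen in Ref.~\cite{LE}
have $\sigma=-\frac12$ and $\sigma=-2$, so neither admits a basis of this kind.

\heading{6. Conclusion}

We have extended charge orthogonality to a sequence of conditions,
Eq.~(\ref{COCK}), with one condition for each loop order. For massive Dirac
fermions, the first $L$ conditions are necessary and sufficient for an unmixed
basis to exist through $L$ loops at all couplings. Integer charges can satisfy any
finite number of them, but no finite spectrum satisfies them all. For up to four
$U(1)$'s, a basis which keeps the propagator diagonal to all orders for all
diagonal couplings must be protected by a discrete symmetry, and a finite number of
loops decides whether this is so.

Two questions are left open. For massless fermions, our proof of necessity beyond
five loops requires $c_L\ne0$, which we have not shown. For five or more $U(1)$'s,
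result (I) holds unchanged, but an analogue of result (II) would require control of
graphs with several fermion loops. Scalars and Yukawa couplings have not been
included.

\end{document}
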